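\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\newtheorem{corIntro}[thmIntro]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{exa}[lma]{Example}
\newtheorem{pbm}[lma]{Problem}
\newtheorem{ntn}[lma]{Notation}
\newtheorem{dfnIntro}[thmIntro]{Definition}

\numberwithin{equation}{section}

\newcommand{\andSep}{\,\,\,\text{ and }\,\,\,}
\newcommand{\ca}{$C^*$-algebra}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\perpR}{\perp_{\Rel}}
\DeclareMathOperator{\her}{her}
\DeclareMathOperator{\Ped}{Ped}

\title{Weighted homomorphisms without continuity}
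\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B49, 46H40; Secondary 46L05, 16N60}

\begin{document}

\begin{abstract}
We determine all linear maps between \ca{s}, bounded or not, that preserve zero-products, range-orthogonality and domain-orthogonality.
Each is the orthogonal sum of a weighted $\ast$-homomorphism and a pointwise finite sum of maps that vanish on completely prime ideals.
Analogous descriptions hold for maps that preserve only range-orthogonality, only domain-orthogonality, or only two-sided orthogonality.

It follows that boundedness can be dropped from the Gardella--Thiel characterization of weighted $\ast$-homomorphisms precisely when the square-zero elements of the domain generate an ideal of finite codimension.
This condition holds for all stable and all $\mathcal{Z}$-stable \ca{s}, but it fails for some simple, separable AH-algebras.
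\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in operator theory is that a bounded map which preserves enough orthogonality is multiplicative up to a weight.
Arendt \cite{Are83} proved a result of this kind for commutative \ca{s}.
Noncommutative versions were found by Wolff \cite{Wol94} for self-adjoint maps, by Burgos, Fern\'andez-Polo, Garc\'es, Mart\'inez Moreno and Peralta \cite{BFGMP08} for maps preserving orthogonality, and by Winter and Zacharias \cite{WinZac09} for completely positive maps.
Here $a$ and $b$ are called \emph{range-orthogonal} if $a^*b=0$, \emph{domain-orthogonal} if $ab^*=0$, and \emph{orthogonal} if both hold.

Gardella and Thiel \cite{GarThi22} call $\varphi\colon A\to B$ a \emph{weighted $\ast$-homomorphism} if $\varphi=h\pi(\cdot)=\pi(\cdot)h$, where $\pi$ is a $\ast$-homomorphism from $A$ to a \ca{} $D\supseteq B$ and $h\in D$.
Their main theorem \cite[Theorem~4.2]{GarThi22} says that, among \emph{bounded} linear maps, these are exactly the ones preserving zero-products, range-orthogonality and domain-orthogonality.
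In \cite[Remark~4.11]{GarThi22} they announce that range-orthogonality preservers are automatically bounded when the domain is unital and has no characters.

Unbounded preservers do exist.
In the commutative case they were constructed by Jarosz \cite{Jar90}, and Brown and Wong \cite{BroWon04} related the scalar-valued ones to prime ideals.
Schep \cite[Theorem~4.3]{Sch16} showed that a disjointness preserving operator from $C(X)$ to a Banach lattice is the sum of a bounded one and finitely many singular ones, in analogy with the theorem of Bade and Curtis \cite{BadCur60} on homomorphisms.

In this paper we remove the boundedness assumption for arbitrary \ca{s}, without assuming injectivity or surjectivity.
A proper, not necessarily closed ideal $P\subseteq A$ is \emph{completely prime} if $ab\in P$ implies $a\in P$ or $b\in P$.
Such ideals are self-adjoint \cite{GKT}, so \emph{every} linear map that vanishes on $P$ preserves the three relations above.
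Maps of this kind can be combined as follows.

\begin{dfnIntro}
\label{dfn:PrimeType}
Subsets $X,Y$ of a \ca{} are \emph{totally orthogonal} if $xy=yx=x^*y=xy^*=0$ for all $x\in X$ and $y\in Y$.
A map $\sigma\colon A\to D$ between \ca{s} is \emph{of prime type} if there are a set $\Gamma$ of completely prime ideals of $A$ and linear maps $\sigma_P\colon A\to D$, for $P\in\Gamma$, such that:
\begin{enumerate}
\item $\sigma_P$ vanishes on $P$;
\item for each $a\in A$, only finitely many $\sigma_P(a)$ are nonzero, and their sum is $\sigma(a)$;
\item $\sigma_P(A)$ and $\sigma_Q(A)$ are totally orthogonal unless $P\subseteq Q$ or $Q\subseteq P$.
\end{enumerate}
\end{dfnIntro}

Our main result says that this is the only source of discontinuity.

\begin{thmIntro}[\ref{prp:Main}]
\label{thmB}
A linear map $\varphi\colon A\to B$ between \ca{s} preserves zero-products, range-orthogonality and domain-orthogonality if and only if $\varphi=\psi+\sigma$, where $\psi\colon A\to B^{**}$ is a weighted $\ast$-homomorphism, $\sigma\colon A\to B^{**}$ is of prime type, and $\psi(A)$ and $\sigma(A)$ are totally orthogonal.
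\end{thmIntro}

The set $\Gamma$ cannot always be chosen finite; see Example~\ref{exa:Infinite}.
We deduce Theorem~\ref{thmB} from a more general result, Theorem~\ref{prp:General}, which also covers maps that preserve just one of range-orthogonality, domain-orthogonality and orthogonality.

Let $N(A)$ denote the ideal generated algebraically by the square-zero elements of~$A$.
This ideal decides whether the theorem of Gardella and Thiel remains true with the word `bounded' deleted.

\begin{thmIntro}[\ref{prp:Automatic}]
\label{thmC}
For a \ca{} $A$, the following are equivalent:
\begin{enumerate}
\item every linear map from $A$ to a \ca{} that preserves zero-products, range-orthogonality and domain-orthogonality is a weighted $\ast$-homomorphism;
\item every linear map from $A$ to a \ca{} that preserves range-orthogonality, or domain-orthogonality, or orthogonality, is bounded;
\item every self-adjoint, zero-product preserving linear map $A\to\CC$ is bounded;
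\item every completely prime ideal of $A$ is closed;
\item $N(A)$ has finite codimension in $A$.
\end{enumerate}
\end{thmIntro}

The following consequence contains the result announced in \cite{GarThi22}.

\begin{corIntro}[\ref{prp:Multiplier}]
These conditions hold whenever the multiplier algebra of $A$ has no characters.
In particular, they hold if $A$ is stable or $\mathcal{Z}$-stable.
\end{corIntro}

It is not enough that $A$ itself has no characters.
This follows from Theorem~\ref{thmC} and an example of Ozawa \cite[Example~4.4]{GarThi23}, which is an infinite direct sum.
In Example~\ref{exa:Simple} we show that the conditions can fail even for a simple AH-algebra.

Section~\ref{sec:Primes} collects facts about completely prime ideals, building on the work of Gardella, Kitamura and Thiel \cite{GKT}.
In Section~\ref{sec:Seminorms}, we show that all the maps under consideration are bounded on $N(A)$.
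This is the main analytic step, and it uses a theorem of Cuntz \cite{Cun76} on seminorms.

In Section~\ref{sec:Bounded}, we adapt the method of Bade and Curtis to split off the bounded part~$\psi$.
In Section~\ref{sec:Singular}, we show that the remainder is of prime type.
That section borrows ideas from Pham's study of continuity ideals in $C_0(X)$ \cite{Pha08} and from Conrad's theory of finite-valued lattice-ordered groups \cite{Con65}.
The main results and the examples are in Section~\ref{sec:Main}.

\section{Completely prime ideals}
\label{sec:Primes}

In this section, we relate completely prime ideals to square-zero elements.

Throughout, $A$ is a \ca{} with minimal unitization $\widetilde{A}$.
Ideals are two-sided linear ideals and need not be closed.
A \emph{character} is a nonzero homomorphism to~$\CC$.
For $a\in A_+$ we set $\her(a):=\overline{aAa}$.
For $\varepsilon>0$, we let $f_\varepsilon$ be the continuous function that is $0$ on $[0,\varepsilon/2]$, is $1$ on $[\varepsilon,\infty)$, and is affine in between.
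Thus $f_\varepsilon(a)(a-\varepsilon)_+=(a-\varepsilon)_+$.

A proper ideal $P$ is \emph{prime} if $aAb\subseteq P$ implies $a\in P$ or $b\in P$.
An ideal is \emph{semiprime} if it is the intersection of a (possibly empty) family of prime ideals.
We use the following known facts, mostly without further mention.

\begin{enumerate}
\item[(F1)]
If $x^*x\leq a$ in $A$, then $x=za^{1/4}$ for some $z\in A$ with $\|z\|\leq\|a\|^{1/4}$; see \cite[1.4.5]{Ped79}.
If $x=v|x|$ is the polar decomposition in $A^{**}$, then $v\her(x^*x)\subseteq A$.
\item[(F2)]
Every \ca{} $M$ has a smallest dense ideal $\Ped(M)$, and this ideal is self-adjoint.
It contains $f_\varepsilon(a)$ and $(a-\varepsilon)_+$ for all $a\in M_+$, and it contains $\her(a)$ for all $a\in\Ped(M)_+$; see \cite[5.6.1, 5.6.2]{Ped79}.
\item[(F3)]
An ideal $I\subseteq A$ is semiprime if and only if $I=I^2$.
In this case $I$ is spanned by its positive elements, it is hereditary ($0\leq a\leq b\in I$ implies $a\in I$), and it contains $a^t$ for all $a\in I_+$ and $t>0$; see \cite[Theorem~A, Corollary~B]{GKT}.
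\end{enumerate}

It follows that sums of semiprime ideals are semiprime.
For a semiprime ideal $I$, the conditions $a\in I$, $a^*\in I$ and $a^*a\in I$ are equivalent, and they imply that the positive and negative parts of the real and imaginary parts of $a$ belong to $I$.
If $M$ is a closed ideal of $A$, then $\Ped(M)=\Ped(M)^2$ is an ideal of $A$ as well.

\begin{lma}
\label{prp:Sign}
Let $I\subseteq A$ be a semiprime ideal, and let $p,q\in A_+$ with $p\in I$ or $q\in I$.
Then $(p-q)_+\equiv p$ and $(p-q)_-\equiv q$ modulo $I$.
\end{lma}
\begin{proof}
By symmetry we may assume that $q\in I$.
Set $d:=p-q$.
Then $d_-^3=d_-(q-p)d_-\leq d_-qd_-$, so $d_-\in I$.
Hence $p-d_+=q-d_-\in I$.
\end{proof}

\begin{ntn}
Set $N:=N(A)$ and $G:=\{x^*x : x\in A,\ x^2=0\}$.
\end{ntn}

\begin{prp}
\label{prp:N}
The following hold:
\begin{enumerate}
\item If $g\in G$, then $\her(g)_+\subseteq G$. The linear span of $G$ is $N$.
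\item A prime ideal is completely prime if and only if it contains $N$.
The ideal $N$ is semiprime, and hence is the intersection of all completely prime ideals.
\item The closed, completely prime ideals are the kernels of the characters, and their intersection is $\overline{N}$.
\end{enumerate}
\end{prp}
\begin{proof}
(1)
Let $g=x^*x$ with $x^2=0$, and write $x=v|x|$.
Then $v^2=0$.
For $b\in\her(g)_+$, the element $vb^{1/2}\in A$ has square zero and absolute value $b^{1/2}$.
Thus $b\in G$.

If $u\in\widetilde{A}$ is invertible, then $w:=u^{-1}xu$ has square zero and $u^*gu\leq\|u\|^2w^*w$, so $u^*gu\in G$.
For $y\in\widetilde{A}$ and $t>\|y\|$, it follows that
\[
y^*gy=\tfrac12(y+t)^*g(y+t)+\tfrac12(y-t)^*g(y-t)-t^2g
\]
lies in the span of $G$.
By polarization, this span is an ideal.
It is contained in $N$, and it contains $x=(v|x|^{1/2})|x|^{1/2}$.
Hence it equals $N$.

(2)
Since $G$ is closed under square roots, we have $N=N^2$.
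Completely prime ideals are clearly prime and contain $N$.
Conversely, let $P\supseteq N$ be prime and let $ab\in P$.
Set $p:=a^*a$, $q:=bb^*$ and $d:=p-q$, and note that $pq\in P$.
The elements of $d_+Ad_-$ have square zero, so $d_+\in P$ or $d_-\in P$.
We have
\[
p^3\leq pqp+pd_+p \andSep q^3\leq qpq+qd_-q.
\]
Hence $a\in P$ in the first case, and $b\in P$ in the second.

(3)
A \ca{} of dimension at least two contains two nonzero, orthogonal, positive elements.
This gives the first assertion.
The second follows from~(2), because $\overline{N}$ is the intersection of the primitive ideals containing it.
\end{proof}

We call two ideals \emph{comparable} if one contains the other.

\begin{lma}
\label{prp:Separate}
Let $P$ and $Q$ be incomparable, completely prime ideals.
Then there are orthogonal elements $c,d\in A_+$ with $c\notin P$ and $d\notin Q$.
In particular, $P\cap Q$ contains no completely prime ideal.
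\end{lma}
\begin{proof}
Choose positive elements $p\in Q\setminus P$ and $q\in P\setminus Q$.
By Lemma~\ref{prp:Sign}, we can take $c:=(p-q)_+$ and $d:=(p-q)_-$.
Every completely prime ideal contains $c$ or~$d$.
\end{proof}

\begin{lma}
\label{prp:Characters}
Let $F$ be an infinite set of characters of $A$.
Then there are $\chi_n\in F$ and pairwise orthogonal $e_n\in A_+$, for $n\in\NN$, such that $\chi_n(e_n)>0$.
\end{lma}
\begin{proof}
The image of $A$ in $\ell^\infty(F)$ is infinite-dimensional, so it contains a self-adjoint element with infinite spectrum.
Let $s\in A$ be a self-adjoint lift.
We can choose $\chi_n\in F$ such that the numbers $\chi_n(s)$ lie in pairwise disjoint open intervals not containing~$0$.
Now apply bump functions supported in these intervals to~$s$.
\end{proof}

\section{Seminorms that respect orthogonality}
\label{sec:Seminorms}

In this section, we prove an automatic continuity theorem for seminorms, which we later apply to $a\mapsto\|\varphi(a)\|$.
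The next definition is a weakening of the semi-$M$-orthogonality condition studied in \cite{OPR11}.

\begin{dfn}
A seminorm $\nu$ on $A$ is \emph{orthogonally monotone} if $\nu(a)\leq\nu(a+b)$ whenever $a,b\in A$ are self-adjoint and $ab=0$.
\end{dfn}

Throughout this section, we fix such a seminorm $\nu$, and we set $I:=\overline{N}$.
We say that $\nu$ is bounded on a subspace if it is bounded on the unit ball of that subspace.

\begin{lma}
\label{prp:Basic}
The following hold:
\begin{enumerate}
\item If $a=a^*$, then $\nu(a)\leq2\nu(|a|)$ and $\nu(|a|)\leq2\nu(a)$.
\item If $x^2=0$, then $\nu(x)\leq2\nu(|x|)+2\nu(|x^*|)$.
\item If $b_1,b_2,\ldots$ are pairwise orthogonal, positive contractions, then $\sup_n\nu(b_n)<\infty$.
\end{enumerate}
\end{lma}
\begin{proof}
(1)
Each of $\nu(a_+)$ and $\nu(a_-)$ is at most $\min\{\nu(a),\nu(|a|)\}$.

(2)
The real and imaginary parts of $x$ both have absolute value $\frac12(|x|+|x^*|)$, so this follows from~(1).

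(3)
Otherwise we may pass to a subsequence with $\nu(b_n)\geq4^n$.
Then $b:=\sum_n2^{-n}b_n$ satisfies $\nu(b)\geq2^n$ for all $n$, which is absurd.
\end{proof}

Cuntz proved in \cite{Cun76} that \emph{a seminorm on a \ca{} is bounded as soon as it is bounded on every commutative sub-\ca}.
We use this in the next proof.

\begin{lma}
\label{prp:HerG}
For every $g\in G$, the seminorm $\nu$ is bounded on $\her(g)$.
\end{lma}
\begin{proof}
Write $g=x^*x$ with $x^2=0$ and $x=v|x|$.
By Cuntz's theorem, it suffices to consider a commutative sub-\ca{} $C\subseteq\her(g)$.
For $c\in C$, the element $vc$ has square zero, and $X(c):=vc+(vc)^*$ satisfies $|X(c)|=|c|+v|c|v^*$.

Let $0\leq b\leq d$ in $C$, and set $c:=b+i(d^2-b^2)^{1/2}$.
Then $|c|=|c^*|=d$ and $2b=c+c^*$.
Using that $b$ is orthogonal to $vbv^*$ at the first step, and Lemma~\ref{prp:Basic}(1) at the second and fourth steps, we get
\[
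\nu(b)\leq\nu(b+vbv^*)\leq2\nu(X(b))\leq\nu(X(c))+\nu(X(c^*))\leq4\nu(d+vdv^*).
\]
If $\nu$ were unbounded on $C$, there would be $b_n\in C_+$ with $\|b_n\|\leq2^{-n}$ and $\nu(b_n)\to\infty$.
This contradicts the above estimate for $d:=\sum_nb_n$.
\end{proof}

\begin{lma}
\label{prp:Sandwich}
For all $r,t\in\Ped(I)$, the seminorm $y\mapsto\nu(ryt)$ is bounded on~$A$.
\end{lma}
\begin{proof}
Let $g\in G$ and $\varepsilon>0$.
Set $h:=(g-\varepsilon)_+$ and $k:=f_\varepsilon(g)$, and consider the right ideal
\[
R:=\big\{r\in A : y\mapsto\nu(ryh)\text{ is bounded on }A\big\}.
\]
Since $kAh\subseteq\her(g)$, we have $k\in R$ by Lemma~\ref{prp:HerG}.
\smallskip

\textbf{Claim~1:} \emph{Let $r\in A$ satisfy $hr=0$. If $r\in G$ or $r^2=0$, then $r\in R$.}
Assume that $r\in G$.
For $y\in A$, the element $x:=ryh$ has square zero, with $|x|\in\her(g)$ and $|x^*|\in\her(r)$.
Thus $r\in R$ by Lemmas~\ref{prp:Basic}(2) and~\ref{prp:HerG}.
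If $r^2=0$, then the first case applies to $(rr^*)^{1/4}$, and $r\in(rr^*)^{1/4}A$ by~(F1).
\smallskip

Let $J$ be the ideal generated by all elements $(g'-\delta)_+$, where $\delta>0$ and $g'\in G$ commutes with $k$.
\smallskip

\textbf{Claim~2:} \emph{We have $J\subseteq R$.}
Given such $g'$ and $\delta$, set $h':=(g'-\delta)_+$ and $l:=f_\delta(g')$.
For $y\in\widetilde{A}$, we have
\[
yh'=kyh'+(1-k)lyh'+(1-k)(1-l)yh'.
\]
The first summand lies in $R$ because $k$ does.
Since $0\leq(1-k)l\leq l$, we have $(1-k)l\in G$, and since $h(1-k)=0$, the second summand lies in $R$ by Claim~1.
The third summand has square zero, because $h'(1-l)=0$ and $k$ commutes with $l$.
It therefore lies in $R$ by Claim~1 as well.
As $R$ is a right ideal, the claim follows.
\smallskip

\textbf{Claim~3:} \emph{The ideal $J$ is dense in $I$.}
Otherwise, some irreducible representation $\pi$ of $A$ vanishes on $J$ but not on $I$.
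Then $\pi$ is not one-dimensional, and $\pi(g')=0$ for every $g'\in G$ commuting with $k$.
In particular $\pi(g)=0$, so $c:=1-f_{\varepsilon/2}(g)$ satisfies $\pi(c)=1$ and $ck=0$.
Choose a self-adjoint $d_0\in A$ such that the positive and negative parts of $\pi(d_0)$ are both nonzero, and set $d:=cd_0c$.
By irreducibility, there is $x\in d_-Ad_+$ with $\pi(x)\neq0$.
Then $x^*x$ belongs to $G$ and is orthogonal to $k$, but $\pi(x^*x)\neq0$.
This contradiction proves the claim.
\smallskip

By Claims~2 and~3, we have $\Ped(I)\subseteq R$.
Now fix $r\in\Ped(I)$.
The elements $t\in A$ for which $y\mapsto\nu(ryt)$ is bounded form a left ideal, and we have shown that it contains $\{(g-\varepsilon)_+ : g\in G,\ \varepsilon>0\}$.
This set is invariant under conjugation by the unitaries of $\widetilde{A}$, which span $\widetilde{A}$.
Hence the left ideal that it generates is two-sided.
That ideal is dense in $I$, and so it contains $\Ped(I)$.
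\end{proof}

\begin{lma}
\label{prp:HerPed}
For every $e\in\Ped(I)_+$, the seminorm $\nu$ is bounded on $\her(e)$.
\end{lma}
\begin{proof}
Otherwise there are $b_n\in\her(e)_+$ with $\|b_n\|\leq2^{-n}$ and $\nu(b_n)\to\infty$.
The element $d:=(\sum_nb_n)^{1/4}$ belongs to $\her(e)\subseteq\Ped(I)$.
By~(F1), we have $b_n^{1/2}=z_nd$ for a bounded sequence $(z_n)_n$ in $A$.
Then $b_n=dz_n^*z_nd$, which contradicts Lemma~\ref{prp:Sandwich}.
\end{proof}

\begin{thm}
\label{prp:Seminorm}
Every orthogonally monotone seminorm $\nu$ on a \ca{} $A$ is bounded on $N(A)$.
\end{thm}
\begin{proof}
For $e\in\Ped(I)_+$, let $Z(e)$ be the $\ast$-algebra of all elements of $\Ped(I)$ that are orthogonal to $(e-\frac12)_+$.
It contains $\her(b)$ for each of its positive elements $b$.
\smallskip

\textbf{Claim:} \emph{If $\nu$ is bounded on $Z(e)$ for some $e$, then $\nu$ is bounded on $\Ped(I)$.}
Set $p_0:=(1-4e)_+$, $p_2:=f_{1/2}(e)$ and $p_1:=1-p_0-p_2$.
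Then $p_1,p_2\in\her(e)$, both $p_0$ and $p_1$ annihilate $(e-\frac12)_+$, and $p_0p_2=0$.
Given a contraction $a\in\Ped(I)$, write $a=\sum_{i,j}p_iap_j$.
The summands with $i,j\geq1$ lie in $\her(e)$, and those with $i,j\leq1$ lie in $Z(e)$.
Each of the two remaining summands $x$ has square zero, with one of $|x|,|x^*|$ in $\her(e)$ and the other in $Z(e)$.
The claim now follows from Lemmas~\ref{prp:Basic}(2) and~\ref{prp:HerPed}.
\smallskip

Assume that $\nu$ is unbounded on $\Ped(I)$.
We inductively construct pairwise orthogonal, positive contractions $b_n$ and elements $e_n\in\Ped(I)_+$ such that
\[
\nu(b_n)>n \andSep e_nb_j=b_j \text{ for } 1\leq j\leq n.
\]
Start with $e_0:=0$.
Given $e_{n-1}$, set $e':=2(e_{n-1}-\frac12)_+$, so that $e'b_j=b_j$ for $j<n$.
By the claim, there is a positive contraction $b\in Z(e_{n-1})$ with $\nu(b)>n$.
Then $be'=0$, and hence $bb_j=0$ for $j<n$.
Since $\nu$ is continuous on $\her(b)$, we have $\nu((b-\varepsilon)_+)>n$ for some $\varepsilon>0$.
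The elements $b_n:=(b-\varepsilon)_+$ and $e_n:=e'+f_\varepsilon(b)$ complete the inductive step.
The resulting sequence contradicts Lemma~\ref{prp:Basic}(3).

Thus there is a constant $C$ with $\nu(a)\leq C\|a\|$ for $a\in\Ped(I)$.
Given $a\in N$, use Proposition~\ref{prp:N}(1) to write $a=\sum_{i=1}^m\lambda_ig_i$ with $g_i\in G$.
Set $a_\varepsilon:=\sum_i\lambda_i(g_i-\varepsilon)_+\in\Ped(I)$.
As $\varepsilon\to0$, we have $\|a-a_\varepsilon\|\to0$, and also $\nu(a-a_\varepsilon)\to0$ by Lemma~\ref{prp:HerG}.
Hence $\nu(a)\leq C\|a\|$.
\end{proof}

\section{Constructing the bounded part}
\label{sec:Bounded}

In this section, we split a preserver into a bounded map and a map that vanishes on a large ideal.
We treat several notions of orthogonality at once.

\begin{ntn}
\label{ntn:R}
Let $\Rel$ be a set consisting of some of the four relations
\[
ab=0,\qquad a^*b=0,\qquad ab^*=0,\qquad a^*b=ab^*=0,
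\]
and containing at least one of the last three.
A map \emph{preserves $\Rel$} if it preserves each relation in $\Rel$.
We write $x\perpR y$ if both $(x,y)$ and $(y,x)$ satisfy every relation in $\Rel$, and we use the same notation for sets.
\end{ntn}

For fixed $y$, the elements $x$ with $x\perpR y$ form a linear subspace, which is weak*-closed if the ambient algebra is a von Neumann algebra.
The assumption on $\Rel$ gives
\begin{equation}
\label{eq:Monotone}
x\perpR y \quad\Longrightarrow\quad \|x\|\leq\|x+y\|.
\end{equation}
Thus, if a linear map $\varphi$ preserves $\Rel$, then $\|\varphi(\cdot)\|$ is orthogonally monotone, and $\varphi$ is bounded on $N$ by Theorem~\ref{prp:Seminorm}.

\begin{lma}
\label{prp:Split}
Let $\varphi\colon A\to B$ be a linear map that preserves $\Rel$ and is bounded on an ideal $K$.
Then $\varphi=\psi+\sigma$ for linear maps $\psi,\sigma\colon A\to B^{**}$ preserving $\Rel$ such that $\psi$ is bounded, $\sigma$ vanishes on $K$, and $\psi(A)\perpR\sigma(A)$.
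\end{lma}
\begin{proof}
Set $M:=\overline{K}$, and let $\psi_0\colon M\to B$ be the bounded extension of $\varphi|_K$.
Every $a\in M$ is the limit of the elements
\[
a_\varepsilon:=af_\varepsilon(a^*a)=f_\varepsilon(aa^*)a\in\Ped(M)\subseteq K.
\]
If $(a,b)$ satisfies one of our four relations, then so does $(a_\varepsilon,b_\varepsilon)$.
Hence $\psi_0$ preserves~$\Rel$.
By \cite[Proposition~2.3]{GarThi22}, preservation of each of these relations passes from a bounded map to its bitranspose.
Let $\theta\colon A\to M^{**}$ be the canonical $\ast$-homomorphism extending the identity of $M$, and set
\[
\psi:=\psi_0^{**}\circ\theta \andSep \sigma:=\varphi-\psi.
\]
Then $\psi$ is bounded and preserves $\Rel$, and $\sigma$ vanishes on $K$.

Let $a\in A$, $c\in M_+$ and $\varepsilon>0$.
Set $x:=(c-\varepsilon)_+$ and $a':=(1-f_\varepsilon(c))a(1-f_\varepsilon(c))$.
Then $x\perpR a'$, and both $x$ and $a-a'$ lie in $K$.
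Since $\psi(x)=\varphi(x)$, we get $\psi(x)\perpR\varphi(a')$ and $\psi(x)\perpR\psi(a')$.
Therefore $\psi(x)\perpR\sigma(a')=\sigma(a)$.
The elements $x$ of this form span a weak*-dense subspace of $M^{**}$, and $\psi_0^{**}$ is weak*-continuous.
It follows that $\psi(A)\perpR\sigma(A)$.

Finally, suppose for instance that range-orthogonality belongs to $\Rel$ and that $a^*b=0$.
The mixed terms vanish, so $\sigma(a)^*\sigma(b)=\varphi(a)^*\varphi(b)-\psi(a)^*\psi(b)=0$.
The same computation works for the other relations.
\end{proof}

\begin{lma}
\label{prp:Lift}
Let $\sigma\colon A\to D$ be a linear map that preserves $\Rel$ and vanishes on a semiprime ideal $L\supseteq N$.
Let $a,b\in A$ be such that every prime ideal containing $L$ contains $a$ or $b$.
Then $\sigma(a)\perpR\sigma(b)$.
\end{lma}
\begin{proof}
Passing to the positive and negative parts of real and imaginary parts, we may assume that $a$ and $b$ are positive.
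By Lemma~\ref{prp:Sign}, we have $a\equiv(a-b)_+$ and $b\equiv(a-b)_-$ modulo every prime ideal containing $L$, and hence modulo $L$.
Thus $\sigma(a)$ and $\sigma(b)$ are the images of two orthogonal, positive elements.
\end{proof}

\begin{lma}
\label{prp:Localize}
Let $a,e,s\in A_+$ and $z\in N_+$ satisfy $ea=a$ and $e\leq s+z+\frac12$.
Then $(1-f_{1/4}(s))ya\in N$ for all $y\in\widetilde{A}$.
\end{lma}
\begin{proof}
Set $b:=(1-f_{1/4}(s))ya$, and let $P$ be a completely prime ideal.
We need to show that $b\in P$, which is clear if $a\in P$.
Otherwise, $b^*(1-e)a=0$ implies $b^*(1-e)\in P$.
Since $b^*sb\leq\frac14b^*b$, we get
\[
b^*b=b^*(1-e)b+b^*eb\leq b^*(1-e)b+b^*zb+\tfrac34b^*b.
\]
Thus $\frac14b^*b$ is dominated by an element of $P$, and so $b\in P$.
\end{proof}

\begin{prp}
\label{prp:Cofinite}
Let $\varphi\colon A\to B$ be a linear map that preserves $\Rel$.
Then there are a finite, possibly empty, set $F$ of characters and a semiprime ideal $K\supseteq N$ such that $\overline{K}=\bigcap_{\chi\in F}\ker\chi$ and $\varphi$ is bounded on $K$.
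\end{prp}
\begin{proof}
Since $\varphi$ is bounded on $N$, Lemma~\ref{prp:Split} shows that $\varphi$ differs by a bounded map from a map $\sigma$ that preserves $\Rel$ and vanishes on $N$.
It suffices to prove the statement for $\sigma$.
\smallskip

\textbf{Claim~1:} \emph{If $b_1,b_2,\ldots$ are pairwise range-orthogonal contractions, then the sequence $(\sigma(b_n))_n$ is bounded.}
Otherwise we may assume that $\|\sigma(b_n)\|\geq4^n$.
Set $b:=\sum_n2^{-n}b_n$.
Since $b_n^*(b-2^{-n}b_n)=0$, every completely prime ideal contains $b_n$ or $b-2^{-n}b_n$.
By Lemma~\ref{prp:Lift} and~\eqref{eq:Monotone}, we get $\|\sigma(b)\|\geq2^n$ for all $n$, a contradiction.
\smallskip

Let $S$ be the convex cone of all $s\in A_+$ for which $y\mapsto\sigma(sy)$ is bounded on~$A$.
Let $F$ be the set of characters that vanish on $S$.
If $F$ were infinite, Lemma~\ref{prp:Characters} would give pairwise orthogonal elements $e_n\in A_+\setminus S$.
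We could then choose contractions $b_n\in e_nA$ with $\|\sigma(b_n)\|\geq n$, contradicting Claim~1.
Thus $F$ is finite.

Set $M:=\bigcap_{\chi\in F}\ker\chi$ and
\[
K_0:=\{a\in M_+ : ea=a\text{ for some }e\in M_+\}.
\]
Let $K$ be the ideal generated by $N$ and $K_0$.
It is semiprime because $K_0$ is closed under square roots.
It is dense in $M$ because $f_\varepsilon(s)\in K_0$ for all $s\in M_+$.
\smallskip

\textbf{Claim~2:} \emph{We have $K_0\subseteq S$.}
Let $a,e\in M_+$ with $ea=a$.
The characters $\chi$ with $\chi(e)\geq\frac14$ form a compact set disjoint from $F$.
Hence there is $s\in S$ with $\chi(s)\geq\chi(e)$ on this set.
Then $\chi(e-s)\leq\frac14$ for all characters $\chi$, so $(e-s-\frac14)_+\in\overline{N}$ by Proposition~\ref{prp:N}(3).
It follows that $z:=(e-s-\frac12)_+$ lies in $\Ped(\overline{N})\subseteq N$.
Since $e\leq s+z+\frac12$, Lemma~\ref{prp:Localize} gives $a\equiv f_{1/4}(s)a$ modulo $N$.
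Writing $f_{1/4}(s)=sw$ with $w\in A$, we obtain $\sigma(ay)=\sigma(sway)$ for all $y\in A$.
This proves the claim.
\smallskip

Assume now that there are contractions $a_n\in K$ with $\|\sigma(a_n)\|\to\infty$.
Modulo~$N$, each $a_n$ is a finite sum of elements $yay'$, where $y,y'\in\widetilde{A}$ and $a=ea$ with $a,e\in M_+$.
Only countably many elements $e$ occur, so there is $s\in M_+$ such that each of them is dominated by a multiple of $s$.
Applying Lemma~\ref{prp:Localize} to large multiples of $s$, we find $\delta_n>0$ such that $a_n\equiv f_{\delta_n}(s)a_n$ modulo $N$.

Let $\varepsilon>0$.
By Claim~2, the sequence $\sigma(f_\varepsilon(s)f_{\delta_n}(s)a_n)$ is bounded.
Therefore
\[
\lim_{n\to\infty}\big\|\sigma\big((1-f_\varepsilon(s))f_{\delta_n}(s)a_n\big)\big\|=\infty.
\]
The function $(1-f_\varepsilon)f_{\delta_n}$ vanishes outside $(\delta_n/2,\varepsilon)$.
We can thus successively choose numbers $1=\varepsilon_1>\varepsilon_2>\ldots>0$, indices $n_k$, and continuous functions $g_k\colon[0,\infty)\to[0,1]$ vanishing outside $(\varepsilon_{k+1},\varepsilon_k)$, such that $\|\sigma(g_k(s)a_{n_k})\|\geq k$.
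The contractions $g_k(s)a_{n_k}$ are pairwise range-orthogonal, which contradicts Claim~1.
\end{proof}

\section{Decomposing the singular part}
\label{sec:Singular}

Throughout this section, $\sigma\colon A\to D$ is a linear map between \ca{s} that preserves $\Rel$.
We assume that it vanishes on a semiprime ideal $K\supseteq N$ whose closure $M$ is the intersection of the kernels of finitely many characters.
Our goal is to decompose $\sigma$ along completely prime ideals.

Let $L$ be the sum of all semiprime ideals contained in $\ker\sigma$.
Then $L$ is semiprime and $K\subseteq L\subseteq\ker\sigma$.
Let $\Omega$ be the set of prime ideals containing $L$.
All of them are completely prime, and their intersection is $L$.
For $a\in A$, set
\[
U(a):=\{P\in\Omega : a\notin P\}.
\]

\begin{lma}
\label{prp:NoSequence}
There is no infinite sequence of pairwise orthogonal elements in $A_+\setminus L$.
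\end{lma}
\begin{proof}
Assume that $(a_n)_n$ is such a sequence.
A character is nonzero on at most one~$a_n$, so we may assume that all $a_n$ belong to $M$.

Fix $n$.
The ideal generated by $\{a_n^t:t>0\}$ is semiprime by~(F3), and it is not contained in $L$.
Hence $\sigma(ya_n^{2t}z)\neq0$ for some $y,z\in\widetilde{A}$ and $t>0$.
For $\lambda,\mu,\varepsilon>0$, set
\[
y_n:=\lambda ya_n^t \andSep x_n:=\mu(1-f_\varepsilon(a_n))a_n^tz.
\]
Since $f_\varepsilon(a_n)\in\Ped(M)\subseteq K$, we have $\sigma(y_nx_n)=\lambda\mu\sigma(ya_n^{2t}z)$, independently of~$\varepsilon$.
Choosing first $\lambda$, then $\mu$, and then $\varepsilon$, we arrange that
\[
\|y_n\|\leq2^{-n},\quad \|\sigma(y_nx_n)\|\geq n, \andSep \|x_n\|\leq2^{-n}.
\]

For $m\neq n$ we have $y_mx_n=0$ and $x_m^*x_n=0$.
With $c:=\sum_my_mx_m$, it follows that
\[
c-y_nx_n=\Big(\sum_{m\neq n}y_m\Big)\Big(\sum_{m\neq n}x_m\Big) \andSep x_n^*\sum_{m\neq n}x_m=0.
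\]
Thus every $P\in\Omega$ contains $y_nx_n$ or $c-y_nx_n$.
By Lemma~\ref{prp:Lift} and~\eqref{eq:Monotone}, we get $\|\sigma(c)\|\geq n$ for all $n$, a contradiction.
\end{proof}

We will use this in the following form.

\begin{lma}
\label{prp:NoComb}
There are no sequences $P_n\in\Omega$ and $c_n,d_n\in A$ such that
\[
c_n\in P_m\setminus P_n \andSep d_n\in P_n\setminus P_m \qquad\text{whenever } m>n.
\]
\end{lma}
\begin{proof}
Assume that such sequences exist.
Replacing $c_n$ and $d_n$ by $c_n^*c_n$ and $d_n^*d_n$, we may take them to be positive.
Set $b_0:=1$, and recursively let $a_n$ and $b_n$ be the positive and negative parts of $b_{n-1}(c_n-d_n)b_{n-1}$.
By Lemma~\ref{prp:Sign}, we have $a_n\equiv b_{n-1}c_nb_{n-1}$ modulo $P_n$, and $b_n\equiv b_{n-1}d_nb_{n-1}$ modulo $P_m$ for $m>n$.
By induction we get $b_n\notin P_m$ for $m>n$, and hence $a_n\notin P_n$.
For $m>n$ we have $a_m\in\her(b_n)$, and so $a_ma_n=0$.
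This contradicts Lemma~\ref{prp:NoSequence}.
\end{proof}

\begin{lma}
\label{prp:FiniteValued}
Let $a\in A\setminus L$.
Then there are $P_1,\ldots,P_r\in U(a)$ and a decomposition $a=a_1+\ldots+a_r$ such that every member of $U(a_i)$ is contained in $P_i$.
\end{lma}
\begin{proof}
The union of a nonempty chain in $U(a)$ belongs to $U(a)$.
Hence every member of $U(a)$ is contained in a maximal one.
\smallskip

\textbf{Claim:} \emph{The set $U(a)$ has only finitely many maximal members.}
Let $S$ be an infinite set of maximal members.
Choose distinct $P,P'\in S$, and use Lemma~\ref{prp:Separate} to find orthogonal, positive elements $e\notin P$ and $e'\notin P'$.
Every member of $S$ contains $e$ or $e'$, so by symmetry we may assume that $S':=\{Q\in S:e\in Q\}$ is infinite.

An ideal that is maximal among those disjoint from $\{a,a^2,a^3,\ldots\}$ is prime.
Since $P$ is maximal in $U(a)$, it follows from Zorn's lemma that the ideal generated by $P$ and $e$ contains a power of $a$.
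Write $a^k=c+d$, where $d\in P$ and $c$ lies in the ideal generated by $e$.
No member of $S$ contains $a^k$.
Hence $c\in Q\setminus P$ and $d\in P\setminus Q$ for all $Q\in S'$.
Repeating the argument with $S'$ in place of $S$, and so on, we obtain sequences that contradict Lemma~\ref{prp:NoComb}.
This proves the claim.
\smallskip

Let $P_1,\ldots,P_r$ be the maximal members of $U(a)$, and set
\[
J_i:=\bigcap\{Q\in\Omega:Q\nsubseteq P_i\}.
\]
We have to show that $a\in J_1+\ldots+J_r$.
For $i\neq j$, use Lemma~\ref{prp:Separate} to choose positive elements $c_{ij}\notin P_i$ with $c_{ij}c_{ji}=0$.
Set $w_i:=a\prod_{j\neq i}c_{ij}$, with the factors in any order.
Then $w_i\notin P_i$.

Let $Q\in U(w_i)$.
Then $Q\in U(a)$, so $Q\subseteq P_j$ for some $j$.
If $j\neq i$, then $c_{ji}\notin Q$, whence $c_{ij}\in Q$ and $w_i\in Q$, which is not the case.
Thus $Q\subseteq P_i$, and we conclude that $w_i\in J_i$.

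A prime ideal containing $J_1+\ldots+J_r$ belongs to $\Omega$ and contains every $w_i$.
It is therefore contained in no $P_i$, and so it contains $a$.
Since $J_1+\ldots+J_r$ is semiprime, the statement follows.
\end{proof}

Next, we single out the minimal members of $\Omega$ and the members at which $\Omega$ branches.
For $P\in\Omega$, let $C(P)$ be the set of members of $\Omega$ that are comparable with $P$.
It follows from Lemma~\ref{prp:Separate} that $P\subseteq Q$ implies $C(P)\subseteq C(Q)$.
Set
\[
P^\flat:=\bigcap\{Q\in\Omega:C(Q)=C(P)\} \andSep \Gamma:=\{P^\flat:P\in\Omega\}.
\]

\begin{lma}
\label{prp:Tree}
Let $P,Q\in\Omega$. Then:
\begin{enumerate}
\item We have $P^\flat\in\Omega$, $P^\flat\subseteq P$ and $C(P^\flat)=C(P)$. In particular, $(P^\flat)^\flat=P^\flat$.
\item If $P\subseteq Q$, then $P^\flat\subseteq Q^\flat$.
\item There is no infinite, strictly decreasing sequence in $\Gamma$.
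\end{enumerate}
\end{lma}
\begin{proof}
(1)
The ideals in the definition of $P^\flat$ form a chain containing $P$, so their intersection is completely prime.
A member of $C(P)$ is comparable with all ideals of this chain.
It thus contains one of them or is contained in all of them, and in both cases it is comparable with $P^\flat$.
Hence $C(P)\subseteq C(P^\flat)$.
The reverse inclusion holds because $P^\flat\subseteq P$.

(2)
We have $P^\flat\in C(Q)=C(Q^\flat)$.
If $Q^\flat\subseteq P^\flat$, then $C(Q)\subseteq C(P)\subseteq C(Q)$, and so $P^\flat=Q^\flat$.

(3)
Let $P_1\supsetneq P_2\supsetneq\ldots$ in $\Gamma$.
Then $C(P_{n+1})\subsetneq C(P_n)$, and we choose $Q_n\in C(P_n)\setminus C(P_{n+1})$.
Since $Q_n$ cannot contain $P_n$, we have $Q_n\subseteq P_n$.
By Lemma~\ref{prp:Separate}, there are orthogonal, positive elements $c_n\notin Q_n$ and $d_n\notin P_{n+1}$.
Then $d_n\in Q_n$.
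For $m>n$ we have $Q_m\subseteq P_{n+1}$, so $d_n\notin Q_m$ and $c_n\in Q_m$.
This contradicts Lemma~\ref{prp:NoComb}.
\end{proof}

\begin{prp}
\label{prp:Singular}
There are linear maps $\sigma_P\colon A\to D$, for $P\in\Gamma$, that satisfy conditions \textup{(1)} and \textup{(2)} of Definition~\ref{dfn:PrimeType}, and such that $\sigma_P(A)\perpR\sigma_Q(A)$ whenever $P$ and $Q$ are incomparable.
\end{prp}
\begin{proof}
For $P\in\Gamma$, consider the ideal
\[
W_P:=\{a\in A : Q^\flat\subseteq P\text{ for all }Q\in U(a)\},
\]
and choose a linear subspace $V_P$ with $W_P=(W_P\cap P)\oplus V_P$.
\smallskip

\textbf{Claim~1:} \emph{The subspace $V:=L+\sum_{P\in\Gamma}V_P$ is all of $A$.}
By Lemmas~\ref{prp:FiniteValued} and~\ref{prp:Tree}(2), every $a\in A$ satisfies
\begin{equation}
\label{eq:Span}
a\in L+\sum_{Q\in U(a)}W_{Q^\flat}.
\end{equation}
It therefore suffices to show that $W_P\subseteq V$ for all $P\in\Gamma$.
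By Lemma~\ref{prp:Tree}(3), we may argue by induction and assume this for all members of $\Gamma$ properly contained in $P$.
Let $a\in W_P\cap P$ and $Q\in U(a)$.
Then $Q^\flat\subseteq P$, and the inclusion is proper since $a\notin Q^\flat$.
Hence $a\in V$ by~\eqref{eq:Span}.
Since also $V_P\subseteq V$, the claim follows.
\smallskip

\textbf{Claim~2:} \emph{Let $a=l+\sum_{P\in\Delta}v_P$, where $l\in L$, the set $\Delta\subseteq\Gamma$ is finite, and $0\neq v_P\in V_P$. Then $a\notin P$ for all $P\in\Delta$.}
It is enough to treat a maximal member $P$ of $\Delta$.
For any other $Q\in\Delta$ we have $P^\flat=P\nsubseteq Q$, so $v_Q\in P$ by the definition of $W_Q$.
Since $v_P\notin P$, we get $a\notin P$.
\smallskip

By Claim~1, and by Claim~2 for $a=0$, we have an algebraic direct sum
\[
A=L\oplus\bigoplus_{P\in\Gamma}V_P.
\]
Let $E_P\colon A\to V_P$ be the associated projections, and set $\sigma_P:=\sigma\circ E_P$.
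By Claim~2, $E_P$ vanishes on $P$.
Since $\sigma$ vanishes on $L$, it is the pointwise finite sum of the maps~$\sigma_P$.

Finally, let $P,Q\in\Gamma$ be incomparable, and let $a\in V_P$ and $b\in V_Q$.
If some $T$ belonged to $U(a)\cap U(b)$, then $T^\flat\subseteq P\cap Q$, contrary to Lemma~\ref{prp:Separate}.
Thus $\sigma(a)\perpR\sigma(b)$ by Lemma~\ref{prp:Lift}.
\end{proof}

\section{Weighted \texorpdfstring{$\ast$}{*}-homomorphisms and automatic continuity}
\label{sec:Main}

In this section, we combine the preceding results to prove the theorems from the introduction.
We then give two examples showing that they are sharp.

\begin{thm}
\label{prp:General}
Let $\Rel$ be as in Notation~\ref{ntn:R}.
A linear map $\varphi\colon A\to B$ between \ca{s} preserves $\Rel$ if and only if it is a pointwise finite sum
\[
\varphi=\psi+\sum_{P\in\Gamma}\sigma_P
\]
of linear maps $A\to B^{**}$, where $\Gamma$ is a set of completely prime ideals and:
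\begin{enumerate}
\item $\psi$ is bounded and preserves $\Rel$;
\item $\sigma_P$ vanishes on $P$, and $\psi(A)\perpR\sigma_P(A)$, for all $P\in\Gamma$;
\item $\sigma_P(A)\perpR\sigma_Q(A)$ for all incomparable $P,Q\in\Gamma$.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Forward implication:}
Apply Lemma~\ref{prp:Split} to the ideal $K$ from Proposition~\ref{prp:Cofinite} to write $\varphi=\psi+\sigma$.
Then apply Proposition~\ref{prp:Singular} to $\sigma$.
By construction we have $\sigma_P(A)\subseteq\sigma(A)$, and therefore $\psi(A)\perpR\sigma_P(A)$.

\emph{Backward implication:}
Let $(a,b)$ satisfy a relation in $\Rel$.
Completely prime ideals are self-adjoint, so each of them contains $a$ or $b$.
If $P,Q\in\Gamma$ are comparable, we apply this to the smaller one and get $\sigma_P(a)=0$ or $\sigma_Q(b)=0$.
Together with~(3), this shows that $\sigma_P(a)\perpR\sigma_Q(b)$ for all $P,Q\in\Gamma$.
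Using also~(1) and~(2), we see that each summand of $\varphi(a)$ stands in the given relation to each summand of $\varphi(b)$.
Hence $(\varphi(a),\varphi(b))$ satisfies that relation.
\end{proof}

\begin{thm}
\label{prp:Main}
Let $\varphi\colon A\to B$ be a linear map between \ca{s}.
The following are equivalent:
\begin{enumerate}
\item $\varphi$ preserves zero-products, range-orthogonality and domain-orthogonality;
\item $\varphi=\psi+\sigma$ for a weighted $\ast$-homomorphism $\psi\colon A\to B^{**}$ and a map $\sigma\colon A\to B^{**}$ of prime type whose images are totally orthogonal.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\Rel$ consist of the three relations in~(1).
Then $\perpR$ is total orthogonality.
By \cite[Theorem~4.2]{GarThi22}, the bounded, linear maps preserving $\Rel$ are exactly the weighted $\ast$-homomorphisms.
Now apply Theorem~\ref{prp:General}.
\end{proof}

\begin{rmk}
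If $\Rel$ consists of orthogonality alone, then the bounded summand in Theorem~\ref{prp:General} is a weighted triple homomorphism by \cite[Theorem~17]{BFGMP08}.
We thus also obtain a version of that theorem without boundedness.

The one case excluded in Notation~\ref{ntn:R}, that of zero-products alone, has to be excluded.
For every linear functional $\lambda$, the map $A\to M_2(\CC)$ given by $a\mapsto\lambda(a)e_{12}$ preserves zero-products.
It can be unbounded even if $A$ has no completely prime ideals.
\end{rmk}

\begin{thm}
\label{prp:Automatic}
For every \ca{} $A$, conditions \textup{(1)--(5)} of Theorem~\ref{thmC} are equivalent.
\end{thm}
\begin{proof}
By \cite[Theorem~4.2]{GarThi22}, (2) implies~(1).
A self-adjoint map that preserves zero-products also preserves range- and domain-orthogonality, so (1) implies~(3).

To show that (3) implies~(4), let $P$ be a completely prime ideal that is not closed.
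Since $P$ is self-adjoint, there is a self-adjoint linear functional that vanishes on $P$ but not on $\overline{P}$.
It is unbounded and preserves zero-products.

To show that (4) implies~(5), note that by~(4) and Proposition~\ref{prp:N}, the ideal $N$ is the intersection of the kernels of all characters.
It remains to see that there are only finitely many characters.
Otherwise, choose $\chi_n$ and contractions $e_n$ as in Lemma~\ref{prp:Characters}, and let $\mathcal{U}$ be a free ultrafilter on $\NN$.
Then
\[
\big\{a\in A : \{n:\chi_n(a)=0\}\in\mathcal{U}\big\}
\]
is a completely prime ideal that contains every $e_n$ but not $\sum_n2^{-n}e_n$.
This contradicts~(4).

To show that (5) implies~(2), let $P$ be a completely prime ideal.
Then $A/P$ is a nonzero, finite-dimensional complex algebra without zero divisors, and hence is isomorphic to $\CC$.
Thus $P$ is the kernel of a character and is closed.
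By Proposition~\ref{prp:N}(2), $N$ is closed as well.
A map as in~(2) is bounded on $N$ by Theorem~\ref{prp:Seminorm}.
Being bounded on a closed subspace of finite codimension, it is bounded.
\end{proof}

\begin{cor}
\label{prp:Multiplier}
If the multiplier algebra $M(A)$ has no characters, then $N(A)=A$, and the conditions of Theorem~\ref{thmC} hold.
This applies if $A$ is unital without characters, if $A$ is stable, and if $A$ is $\mathcal{Z}$-stable.
\end{cor}
\begin{proof}
Assume that $A$ has a completely prime ideal $P$.
Then $P=P^2$ is an ideal in $M(A)$, and so $P':=\{m\in M(A):mA\subseteq P\}$ is a proper ideal in $M(A)$.
Let $m\in M(A)$ with $m^2=0$, let $a\in A$, and set $b:=ma$.
From $(b^*m)b=0$ we get $b\in P$ or $b^*m\in P$.
In the second case $b^*b=b^*ma\in P$, so again $b\in P$.
Hence $m\in P'$.

Thus $N(M(A))$ is a proper ideal in a unital \ca{}, and is therefore not dense.
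By Proposition~\ref{prp:N}(3), $M(A)$ has a character, contrary to the assumption.
Hence $A$ has no completely prime ideals, which means that $N(A)=A$.
In the stable and $\mathcal{Z}$-stable cases, $M(A)$ contains a unital copy of $M_2(\CC)$ or of the Jiang--Su algebra $\mathcal{Z}$, respectively, and so it has no characters.
\end{proof}

The next example shows that infinite sums cannot be avoided in Theorem~\ref{prp:Main}, even for commutative \ca{s}.
It uses a pseudo-finite family of prime ideals in the sense of Pham \cite{Pha08}.

\begin{exa}
\label{exa:Infinite}
Let $A:=C([0,1]^\NN)$, with coordinate functions $t_n$.
For $S\subseteq\NN$, let $J_S$ be the radical ideal of all functions that vanish on $\bigcap_{j\in S_0}\{t_j=0\}$ for some finite $S_0\subseteq S$.
Let $P$ be a prime ideal minimal over $J_\NN$, and let $P_n\subseteq P$ be a prime ideal minimal over $J_{\NN\setminus\{n\}}$.
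Recall that if a prime ideal $Q$ is minimal over a radical ideal $J$ and $f\in Q$, then $fg\in J$ for some $g\notin Q$.

It follows that each $f\in P$ belongs to all but finitely many $P_n$.
It also follows that $t_n\notin P_n$, since $t_ng\in J_{\NN\setminus\{n\}}$ implies $g\in J_{\NN\setminus\{n\}}$ by continuity.
As $t_n\in P_m$ for $m\neq n$, the ideals $P_n$ are pairwise incomparable.

Choose a linear projection $E\colon A\to P$.
Comparing Hamel dimensions, choose linear maps $\lambda_n\colon A\to C([0,1])$ with kernel $P_n$.
Define
\[
\varphi\colon A\to c_0(\NN,C([0,1])),\qquad \varphi(f):=\big(\lambda_n(Ef)\big)_{n}.
\]
The $n$-th coordinate of $\varphi$ vanishes on $P_n$, so $\varphi$ preserves all four relations.

Suppose that $\varphi$ had a decomposition with $\Gamma$ finite.
Then $\varphi$ would be bounded on the intersection of $\Gamma$.
By Lemma~\ref{prp:Separate}, each member of $\Gamma$ lies in at most one $P_n$.
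Hence there are $n\in\NN$ and an element $g\notin P_n$ that belongs to all members of $\Gamma$.
For $\varepsilon>0$, the function $t_n+(t_n-\varepsilon)_-$ is invertible, so $(t_n-\varepsilon)_-\notin P$, and therefore $(t_n-\varepsilon)_+\in P_n$.
Thus the $n$-th coordinate of $\varphi(g(t_n-\varepsilon)_+)$ is zero.
Letting $\varepsilon\to0$, we get $\lambda_n(gt_n)=0$, although $gt_n\notin P_n$.
\end{exa}

Our second example is a nonunital variant of a construction of Villadsen \cite{Vil99}.
Related Euler class obstructions were used by Robert and R{\o}rdam \cite{RobRor13} to study divisibility, and by Elliott, Li and Niu \cite{ELN26} to study generators.

\begin{exa}
\label{exa:Simple}
\emph{There is a simple, separable AH-algebra that does not satisfy the conditions of Theorem~\ref{thmC}.}

Let $X_0$ be a point.
For $m\geq1$, set $d_m:=m2^m$ and $X_m:=X_{m-1}\times\CC P^{d_m}\times\CC P^{d_m}$.
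Let $\xi_m$ and $\eta_m$ be the tautological line bundles of the two new factors.
We use the same symbol for a bundle and its pullbacks.
Choose points $x_m\in X_m$ such that, for each $l$, the projections to $X_l$ of the points $x_m$ with $m\geq l$ are dense in $X_l$.
Define vector bundles by $E_0:=0$ and
\[
E_m:=E_{m-1}\oplus\big(E_{m-1}(x_{m-1})\otimes\xi_m\big)\oplus\eta_m,
\]
where $E_{m-1}(x_{m-1})$ is the fibre at $x_{m-1}$.
Then $E_m$ has rank $r_m=2^m-1$.
Let $A_m$ be the \ca{} of endomorphisms of $E_m$, and let $A$ be the inductive limit along the embeddings
\[
A_{m-1}\to A_m,\qquad a\mapsto a\oplus\big(a(x_{m-1})\otimes1\big)\oplus0.
\]
Given a nonzero $a\in A_l$, there is $m\geq l$ such that the image of $a$ in $A_m$ is nonzero at~$x_m$.
Its image in every later algebra then vanishes nowhere, and hence is full.
Thus $A$ is simple.
\smallskip

\textbf{Claim:} \emph{Let $m\geq n\geq1$ and $b_1,\ldots,b_n\in A_m$. Then there is $x\in X_m$ such that the line $\eta_n(x)$ is invariant under $b_1(x),\ldots,b_n(x)$.}
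The elements $b_i$ define a section of $\operatorname{Hom}(\eta_n,E_m/\eta_n)^{\oplus n}$, and we need this section to have a zero.
It suffices to show that the Euler class of the bundle is nonzero.
With $u_j:=c_1(\xi_j)$ and $w_j:=c_1(\eta_j)$, this class is
\[
\prod_{j\leq m}(u_j-w_n)^{nr_{j-1}}\prod_{j\leq m,\ j\neq n}(w_j-w_n)^n.
\]
The monomials in which each $u_j$ and $w_j$ has exponent at most $d_j$ form a basis of $H^*(X_m;\mathbb{Z})$, and all other monomials are zero.
The monomial
\[
w_n^{n(r_n-1)}\prod_{n<j\leq m}u_j^{nr_{j-1}}w_j^n
\]
belongs to this basis, and it occurs in the Euler class with coefficient $\pm1$.
This proves the claim.
\smallskip

Let $p_n\in A_n\subseteq A$ be the projection onto $\eta_n$.
These projections are pairwise orthogonal.
We show that $a:=\sum_n2^{-n}p_n$ is not in the ideal generated by the commutators of $A$.
Since $[b,c]z=[b,cz]-c[b,z]$, we could otherwise write $a=\sum_{i=1}^ky_i[b_i,c_i]$ with $y_i\in\widetilde{A}$.
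Set $n:=2k$.
Using that $p_n=2^np_na$ and approximating, we find $m\geq n$ and $y_i',b_i',c_i'\in A_m$ such that
\[
\Big\|p_n-\sum_{i=1}^ky_i'[b_i',c_i']\Big\|<1.
\]
By the claim, there is $x\in X_m$ such that $\eta_n(x)$ is invariant under all $b_i'(x)$ and $c_i'(x)$.
The commutators vanish on this line, while $p_n(x)$ is the identity on it.
This is a contradiction.

Every square-zero element $x=v|x|$ is a commutator, namely $[v|x|^{1/2},|x|^{1/2}]$.
Hence $a\notin N(A)$, and $A$ has a completely prime ideal.
This ideal is not closed, since $A$ has no characters.

The ideal $N(\widetilde{A})=N(A)$ has infinite codimension in $\widetilde{A}$ as well.
Thus the conditions of Theorem~\ref{thmC} can also fail for a unital \ca{} with exactly one character.
\end{exa}

We have not been able to decide whether $N(A)$ may be replaced by the commutator ideal in Theorem~\ref{thmC}.
This would follow from a positive solution to the next problem.

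\begin{pbm}
Is the quotient of a \ca{} by a completely prime ideal always commutative?
\end{pbm}

\end{document}
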